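\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Af}{{\mathscr A}}
\newcommand{\Bf}{{\mathscr B}}
\newcommand{\KK}{{\mathscr K}}
\newcommand{\Rf}{{\mathfrak R}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Lb}{{\boldsymbol L}}
\newcommand{\Mb}{{\boldsymbol M}}
\newcommand{\Nb}{{\boldsymbol N}}
\newcommand{\Loc}{{\sf Loc}}
\newcommand{\Alg}{{\sf Alg}}
\newcommand{\CAlg}{{\sf C^*\hbox{-}Alg}}
\newcommand{\rce}{{\rm rce}}
\newcommand{\kin}{{\rm kin}}
\newcommand{\dyn}{{\rm dyn}}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The physics in one spacetime and in another]{When does the physics in one spacetime fix the physics in another?}
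\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two dynamically local theories that agree in one spacetime are known to agree in all, provided that one is given in advance as a subtheory of the other. We remove this proviso and determine exactly what survives. Two theories are said to \emph{coincide} in a spacetime if their algebras there are related by an isomorphism intertwining the relative Cauchy evolution. In dimension $n\ge3$, coincidence in a connected spacetime $\Mb$ forces coincidence in $\Nb$, for all dynamically local theories, if and only if every relatively compact open part of a Cauchy surface of $\Nb$ embeds, preserving orientation, in a Cauchy surface of $\Mb$. On these spacetimes the given isomorphism extends uniquely to a natural one.

Thus Minkowski space determines the physics in Schwarzschild spacetime but not in de Sitter space, and no single spacetime determines all the others. For theories without global relations, coincidence in one spacetime does imply equivalence. In particular, the massive scalar field is the only dynamically local theory with its Minkowski space algebra and relative Cauchy evolution.
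\end{abstract}
\maketitle

\section{Introduction}

Quantum field theories are tested in an almost flat spacetime, and are then applied to black holes and the early universe. This paper asks how much of that extrapolation is forced by general principles. Suppose two theories cannot be told apart in one spacetime, even by their response to local changes of the metric. In which other spacetimes must they agree?

The natural setting is that of Brunetti, Fredenhagen and Verch \cite{BFV} (henceforth BFV), where a theory is a functor from spacetimes to algebras. Fewster and Verch \cite{Few,FV} showed that such a functor need not describe the same physics in all spacetimes (SPASs), and proposed \emph{dynamical locality} as a remedy. Their main theorem concerns a natural transformation $\zeta$ between dynamically local theories: if one component of $\zeta$ is an isomorphism, then so are all the others. The result is still stated in this form in the recent review \cite{Rej}.

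The hypothesis of that theorem is not confined to one spacetime, because $\zeta$ must be supplied in all of them at the outset. Fewster and Verch raised the possibility of dropping the subtheory assumption, and noted that it was not known how to do so \cite[Sect.~1]{FV}. The closest later result that we know is due to Fewster \cite[Sect.~2.2]{Gauge}: an endomorphism of an additive theory commutes with the relative Cauchy evolution, and is determined by any one of its components. This is a uniqueness statement, and leaves open which maps in a single spacetime are components of natural transformations.

We settle the problem in Theorem~\ref{thm:main}. Its first part says that \emph{every} map intertwining the relative Cauchy evolution in a connected spacetime $\Mb$ extends to a natural transformation, on all spacetimes whose space fits inside that of $\Mb$. Nothing is assumed about how the two theories are related elsewhere. One might hope that the extension reaches all spacetimes, which we call \emph{strong SPASs}. The second part shows that this is false, and that our range cannot be enlarged by even one spacetime. Strong SPASs is restored for theories without global relations (Theorem~\ref{thm:strong}).

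The positive result develops the deformation method of Fulling, Narcowich and Wald \cite{FNW}, together with the observation of BFV that compactly supported diffeomorphisms induce trivial relative Cauchy evolution. Deformations transport a given map to other spacetimes; the new point is that the result does not depend on the deformation.

\section{Locally covariant theories and dynamical locality}

We use the framework of \cite{Few,FV} in a fixed dimension $n\ge3$. The objects of $\Loc$ are oriented, time-oriented globally hyperbolic spacetimes with finitely many components. Its morphisms are isometric embeddings that preserve both orientations and have causally convex image. A \emph{theory} is a functor from $\Loc$ to $\Alg$ or to $\CAlg$, the categories of unital $*$-algebras and $C^*$-algebras with injective unital $*$-homomorphisms. All results hold for either choice, and `generated' is meant in the chosen category. All theories obey the time-slice axiom: a morphism whose image contains a Cauchy surface is sent to an isomorphism.

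A \emph{region} of $\Mb$ is a nonempty open causally convex subset $O$ with finitely many components, and $\Af^\kin(\Mb;O)$ is the image of $\Af(\Mb|_O)$ in $\Af(\Mb)$. Cauchy surfaces are smooth and spacelike, and carry the induced orientation. We write $D(B)$ for the Cauchy development of $B$, and $K^\perp=\Mb\setminus J(K)$. The following facts will be used.
\begin{enumerate}
\item[(G1)] A compact acausal spacelike hypersurface with boundary, connected or not, is contained in a Cauchy surface \cite[Thm~1.1, Rem.~4.14]{BS}.
\item[(G2)] Every Cauchy surface $S$ is the zero set of a \emph{Cauchy temporal function} $t$, that is, one with timelike differential and Cauchy level sets, increasing to the future. There is a splitting $\Mb\cong\RR\times S$ with first coordinate $t$ \cite[Thm~1.2]{BS}.
\item[(G3)] The causal relation is closed, and $J^+(K)\cap J^-(K')$ and $J^\pm(K)\cap J^\mp(S)$ are compact for compact $K,K'$ \cite[Appx~A.5]{BGP}. In particular, for compact $K\subset S$ the compact sets $J(K)\cap\{|t|\le\delta\}$ decrease to $K$ as $\delta\downarrow0$.
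\end{enumerate}
Also, on a compact set where $dt$ is timelike, the length of a causal curve in an auxiliary Riemannian metric is at most a constant times the variation of $t$.

Let $g$ be the metric of $\Mb$, and $H(\Mb)$ the set of compactly supported perturbations that preserve global hyperbolicity. We call $k$ a \emph{deformation} of $g$ if $k-g\in H(\Mb)$, and write $\Mb_k$ for the resulting spacetime. Suppose two deformations $k,k'$ agree outside a compact set $K$. Then $\Mb\setminus J^\mp(K)$ is the same set for both, and for both it is a region containing a Cauchy surface. The time-slice axiom therefore gives a future identification $\tau^+_{k'k}$ and a past identification $\tau^-_{k'k}$ of $\Af(\Mb_k)$ with $\Af(\Mb_{k'})$. They do not depend on $K$, and
\begin{equation}\label{eq:tau}
\tau^\pm_{k''k'}\tau^\pm_{k'k}=\tau^\pm_{k''k},\qquad
\rce_{\Mb_k}[k'-k]=(\tau^-_{k'k})^{-1}\tau^+_{k'k},
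\end{equation}
the second equation being the definition of the relative Cauchy evolution \cite[Sect.~3.4]{FV}. It follows that $\rce_\Mb[h]$ fixes $\Af^\kin(\Mb;O)$ pointwise if $O$ is causally disjoint from $\supp h$.

A \emph{multi-ball} is a finite disjoint union $B$ of open coordinate balls in a Cauchy surface, each with closure inside its chart. It is \emph{separated} if the closures are disjoint. If $D(B)$ is relatively compact, as it is when the balls are small, it is a \emph{multi-diamond} with base $B$. Let $\KK(\Mb;O)$ consist of the compact subsets of $O$ that lie in a multi-diamond with base in $O$. Let $\Af^\bullet(\Mb;K)$ be the algebra fixed by all $\rce_\Mb[h]$ with $\supp h\subset K^\perp$, and let $\Af^\dyn(\Mb;O)$ be generated by these algebras for $K\in\KK(\Mb;O)$. The theory is \emph{dynamically local} if $\Af^\dyn(\Mb;O)=\Af^\kin(\Mb;O)$ for all $\Mb$ and all regions $O$.

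We need the following form of additivity (compare \cite[Thm~6.3]{FV}).

\begin{lem}\label{lem:add}
If $\Af$ is dynamically local, then $\Af(\Lb)$ is generated by the algebras $\Af^\kin(\Lb;D)$ of multi-diamonds $D$ with separated base.
\end{lem}
\begin{proof}
The algebra $\Af(\Lb)=\Af^\dyn(\Lb;\Lb)$ is generated by the $\Af^\bullet(\Lb;K)$ with $K$ inside a multi-diamond $D(B)$, $B\subset S$. As $J(K)\cap S$ is a compact subset of $B$, we may shrink the balls to make $B$ separated while keeping $K\subset D(B)$. Then $\Af^\bullet(\Lb;K)\subset\Af^\dyn(\Lb;D(B))=\Af^\kin(\Lb;D(B))$.
\end{proof}

\section{The meaning of coincidence}

An isomorphism of algebras, or even of nets of local algebras, is too weak a notion of agreement. Scalar fields with different curvature couplings have the same net in Minkowski space, and are distinguished there only by their response to the metric \cite{FV}. We therefore build that response into the definition.

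\begin{definition}
A morphism $\theta:\Af(\Mb)\to\Bf(\Mb)$ is \emph{dynamical} if
\[
\theta\circ\rce^{\Af}_\Mb[h]=\rce^{\Bf}_\Mb[h]\circ\theta\qquad\text{for all }h\in H(\Mb).
\]
The theories \emph{coincide in $\Mb$} if there is a dynamical isomorphism in $\Mb$.
\end{definition}

Every component of a natural transformation is dynamical, by \eqref{eq:tau}. A dynamical morphism maps $\Af^\bullet(\Mb;K)$ into $\Bf^\bullet(\Mb;K)$, so for dynamically local theories
\begin{equation}\label{eq:local}
\theta\bigl(\Af^\kin(\Mb;O)\bigr)\subset\Bf^\kin(\Mb;O),
\end{equation}
with equality if $\theta$ is an isomorphism.

\begin{definition}
An oriented $(n-1)$-manifold $\Sigma'$ is \emph{subordinate} to another, $\Sigma$, if every relatively compact open subset of $\Sigma'$ has an orientation-preserving smooth embedding in $\Sigma$. We write $\Nb\preceq\Mb$ if this relation holds between the Cauchy surfaces, and $\Loc_\Mb$ for the full subcategory of all such $\Nb$.
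\end{definition}

The relation is transitive, and by (G1) we have $\Lb\preceq\Nb$ whenever there is a morphism $\Lb\to\Nb$. Every $\Loc_\Mb$ contains all multi-diamonds.

\begin{thm}\label{thm:main}
Let $\Mb$ be a connected spacetime of dimension $n\ge3$.
\begin{enumerate}
\item[(a)] Let $\Af$ and $\Bf$ be dynamically local. Every dynamical morphism $\theta:\Af(\Mb)\to\Bf(\Mb)$ is the component at $\Mb$ of a unique natural transformation $\zeta$ between the restrictions of $\Af$ and $\Bf$ to $\Loc_\Mb$. If $\theta$ is an isomorphism, so is $\zeta$.
\item[(b)] There are dynamically local, Einstein causal theories $\Af$ and $\Bf$ that are equal on $\Loc_\Mb$, but such that for every $\Nb\not\preceq\Mb$ no isomorphism $\Af(\Nb)\to\Bf(\Nb)$ maps each $\Af^\kin(\Nb;O)$ onto $\Bf^\kin(\Nb;O)$.
\end{enumerate}
Consequently, coincidence in $\Mb$ implies coincidence in $\Nb$ for all pairs of dynamically local theories if and only if $\Nb\preceq\Mb$.
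\end{thm}

The last statement follows from (a), (b) and \eqref{eq:local}. For $n=4$, Minkowski space determines every spacetime whose Cauchy surface is diffeomorphic to an open subset of $\RR^3$. These include the simply connected flat and open Friedmann models and the Kruskal extension of Schwarzschild spacetime. It does not determine de Sitter space, although de Sitter space determines it. A closed connected manifold is subordinate to a connected one only if the two are diffeomorphic, so no $\Mb$ determines every $\Nb$.

We prove (b) in the next section and (a) in the one after. The two proofs are independent.

\section{Failure of strong SPASs}

Fix a Cauchy surface $\Sigma$ of $\Mb$. Our model contains a classical field that generates a timelike flow, and a marker that is carried along by this flow. The diffeomorphism type of the marked part of space is then conserved. In the theory $\Af$ the marker is unconstrained, while in $\Bf$ the marked part must be subordinate to $\Sigma$. Two further ingredients serve to make the theories dynamically local: clocks driven by curvature, and operators attached to light rays.

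\subsection{The two theories}

Let $R$ be the scalar curvature of a spacetime $\Nb$. Fix a smooth $\eta:\RR\to[0,1]$ that vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Set
\[
\omega=\pm\,\eta\bigl(g^{-1}(dR,dR)\bigr)\,dR,
\]
with the sign chosen pointwise so that $\omega\ge0$ on future-directed causal vectors. This $1$-form is smooth and is preserved by pull-back along morphisms. A \emph{clocked curve} is a causal curve $c$ with a real function $\lambda$ along it obeying $d\lambda=c^*\omega$; we regard it as a curve in $\Nb\times\RR$.

A \emph{ray} is an inextendible clocked null geodesic, up to reparametrisation, and $\Gamma(\Nb)$ is the set of rays. By causal convexity, a morphism $\Lb\to\Nb$ identifies $\Gamma(\Lb)$ with the set of rays that meet its image.

A \emph{configuration} on $\Nb$ is a pair $z=(x,U)$ of the following kind. The first entry $x(p,\lambda)$ is a smooth positive function of a nonzero future-directed null vector $p$ and a real number $\lambda$. It is homogeneous of degree $1-n$ in $p$, and constant along affinely parametrised clocked null geodesics. As for a gas of massless particles, it defines a smooth future-directed timelike vector field
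\[
u_x=\int_{S^{n-2}}x(e_0+\nu,0)\,(e_0+\nu)\,d\nu .
\]
Here $e_0$ is a future-directed unit vector and $\nu$ runs over the unit vectors orthogonal to it. The integral does not depend on $e_0$, because the integrand is homogeneous of degree $2-n$. The second entry $U$ is an open subset of $\Nb\times\RR$ that is a union of maximal clocked integral curves of $u_x$, which we call \emph{flow lines}.

Configurations restrict along morphisms. Each ray and each flow line crosses a Cauchy surface $S$ exactly once, transversally. Hence configurations correspond bijectively to \emph{data on $S$}: a smooth positive homogeneous function $x$ over $S$, and an arbitrary open set $U\subset S\times\RR$. We use the same letters for a configuration and its data.

Call $z$ \emph{admissible} if the projection of this open set to $S$ is subordinate to $\Sigma$. Given $\Lb\to\Nb$, the flow of $u_x$ embeds any Cauchy surface of $\Lb$ in any Cauchy surface of $\Nb$, preserving orientation and marked points. The embedding is onto if the image of $\Lb$ contains a Cauchy surface. So admissibility is independent of $S$ and passes to restrictions. It does not involve the data $x$ on $S$, and it persists when $U$ is made smaller.

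A \emph{box} is a set $C\times[-T,T]$ with $C\subset\Nb$ compact. Two configurations \emph{agree on the box} if their functions $x$ agree over it and their sets $U$ have the same intersection with it.

\begin{lem}\label{lem:box}
\textup{(i)} For each box and each Cauchy surface $S$, there is a box in $S\times\RR$ such that configurations agreeing on the second box agree on the first.

\textup{(ii)} Given $\Lb\to\Nb$, a configuration $z$ on $\Lb$ and a box in $\Lb\times\RR$, some configuration on $\Nb$ agrees with $z$ on that box. It can be chosen admissible if $z$ is.
\end{lem}
\begin{proof}
(i) For compact $C$, the set $C^S=(J^+(C)\cap J^-(S))\cup(J^-(C)\cap J^+(S))$ is compact and contains every causal segment between $C$ and $S$. Put $Q=C^S$ and $Q'=Q^S$. Clocks change by at most some constant $c$ along causal curves in $Q'$. Thus the data on $(Q'\cap S)\times[-T-c,T+c]$ determine $x$ over $Q\times[-T,T]$, and hence $u_x$ on $Q$. They therefore determine the flow lines from $C$ to $S$, and hence $U\cap(C\times[-T,T])$.

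(ii) By (i) we may take $C$ inside a Cauchy surface of $\Lb$. By (G1), an open neighbourhood $W$ of $C$ in that surface lies in a Cauchy surface $S$ of $\Nb$. Take the data $(\rho x+(1-\rho)x_*,\,U\cap(W\times\RR))$ on $S$. Here $x_*$ is any smooth positive homogeneous function, and $\rho\in C_0^\infty(W)$ has values in $[0,1]$ and equals $1$ on $C$.
\end{proof}

Let $\mathcal H$ be the Hilbert space with an orthonormal basis indexed by the finite words whose letters are real numbers. Attach a copy of $\mathcal H$ to every ray, and form the infinite tensor product based on the empty word. For finite $F\subset\Gamma(\Nb)$, let $\Rf_F$ be the algebra of all bounded operators on the factors in $F$. The union of the $\Rf_F$ acts irreducibly.

Let $\Af_0(\Nb)$ consist of the bounded functions $a$ on configurations that take values in some $\Rf_F$ and are \emph{determined by a box}, meaning that $a(z)=a(z')$ whenever $z$ and $z'$ agree on that box. We use pointwise operations and the supremum norm. Define $\Bf_0(\Nb)$ in the same way from the admissible configurations. In $\Alg$ we put $\Af=\Af_0$ and $\Bf=\Bf_0$; in $\CAlg$ we take the completions.

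A morphism of spacetimes acts by restricting configurations and extending rays. By Lemma~\ref{lem:box}(ii) this action is isometric. Moreover, $\Af_0^\kin(\Nb;O)$ consists of the functions that are determined by a box over $O$ and act only on rays meeting $O$, and likewise for $\Bf_0$. Lemma~\ref{lem:box}(i) then gives the time-slice axiom. No ray meets two causally disjoint regions, so Einstein causality holds. If $\Nb\preceq\Mb$, every configuration is admissible, and so $\Af$ and $\Bf$ are equal on $\Loc_\Mb$.

\subsection{Dynamical locality of the two theories}

Let $h\in H(\Nb)$. A configuration $z$ agrees outside $J^+(\supp h)$ with a unique configuration $z_h$ on the perturbed spacetime. In turn, $z_h$ agrees outside $J^-(\supp h)$ with a unique configuration $r_hz$ on $\Nb$. The same recipe gives a permutation $r_h$ of the rays, and hence of the tensor factors. In both theories
\[
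(\rce_\Nb[h]a)(z)=r_h^{-1}\bigl(a(r_hz)\bigr).
\]

\begin{lem}\label{lem:shift}
Let $K,Q$ be disjoint compact subsets of a Cauchy surface $S$, and let $c>0$. There is $h\in H(\Nb)$, supported in $K^\perp$, with the following effect on data on $S$. The ray with tangent $p$ keeps its geodesic and has a number $s(p)$ added to its clock, and
\[
r_h(x,U)=(x',m_x(U)),\qquad x'(p,\lambda)=x(p,\lambda-s(p)),
\]
where $m_x$ is a bijection of $S\times\RR$ that does not depend on $U$. Over $Q$ we have $s>c$, and every $m_x$ raises $\lambda$ by more than $c$. Over $K$ every $m_x$ is the identity.
\end{lem}
\begin{proof}
Use coordinates $(t,y)\in\RR\times S$ as in (G2). Choose $\beta\in C_0^\infty(S\setminus K)$ equal to $1$ near $Q$, and $\varphi\in C_0^\infty(0,3)$ with $\varphi(\sigma)=\sigma^3$ on $[1,2]$. For small $\delta>0$ put
\[
f=\delta\,\beta(y)\,\varphi(t/\delta),\qquad h=(e^{2f}-1)g .
\]
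This conformal change preserves the causal structure, so $h\in H(\Nb)$. It also preserves null geodesics, including their affine tangents outside $\supp h$. Only their clocks are affected, which gives the formula for $x'$. The map $m_x$ follows a flow line of $z_h$ from $t=0$ to $t=3\delta$, and returns along a flow line of $r_hz$.

By (G3), for small $\delta$ the set $J^+(K)\cap\{t\le3\delta\}$ is causally disjoint from $\supp h$. There the metrics agree, as do $z$, $z_h$ and $r_hz$. So $m_x$ is the identity over $K$, and $\supp h\subset K^\perp$.

For small $\delta$, causal curves from $Q$ remain over the interior of $\{\beta=1\}$ until $t=3\delta$. There $f=t^3/\delta^2$ for $\delta\le t\le2\delta$. The perturbed scalar curvature is
\[
R_h=e^{-2f}\bigl(R+c_1\Box f+c_2\,g^{-1}(df,df)\bigr)
\]
with constants $c_1\ne0$ and $c_2$. In that part of the slab, therefore,
\[
dR_h=6c_1\,g^{tt}\delta^{-2}\,dt+O(\delta^{-1}),
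\]
and so the perturbed clock form is $6|c_1|g^{tt}\delta^{-2}dt+O(\delta^{-1})$. Causal curves from $Q$ have bounded coordinate speed, and their clocks never run backwards. Hence each gains at least a fixed positive multiple of $\delta^{-1}$ between $t=0$ and $t=3\delta$. The return to $S$ in the unperturbed metric costs only $O(\delta)$. These estimates are uniform over all causal curves, so any sufficiently small $\delta$ will do.
\end{proof}

\begin{prop}
The theories $\Af$ and $\Bf$ are dynamically local.
\end{prop}
\begin{proof}
We write the proof for $\Af$. It applies equally to $\Bf$, because the data constructed below only alter $x$ or shrink $U$.

\emph{Kinematic observables are dynamical.} Let $a\in\Af_0^\kin(\Nb;O)$. We may assume that $a$ is determined by $C\times[-T,T]$, with $C$ in a Cauchy surface of $O$, and has values in $\Rf_F$, where $F\neq\emptyset$ and all rays of $F$ pass through $C$. By (G1), a neighbourhood of $C$ in that surface lies in a Cauchy surface $S$ of $\Nb$. Cover $C$ by compact sets $C_1,\dots,C_l$, each inside a small ball in $S\cap O$.

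We now factorise $a$ into operator-valued functions of one $C_j$ at a time, in the spirit of Barrington's theorem \cite{Bar}. The restrictions of configurations to $C_j\times[-T,T]$ form a set of at most the cardinality of $\RR$. Label them injectively by real numbers $d_j(z)$. Then $a(z)=a_d$ depends only on the word $d=d_1(z)\cdots d_l(z)$. Fix $\gamma\in F$, and let $V_j(z)$ be the isometry that prefixes the letter $d_j(z)$ to the word in the factor $\gamma$. The product $V=V_1\cdots V_l$ takes values $V_d$ whose ranges are orthogonal for different $d$. Hence
\[
X=\sum_dV_d\,a_d\,V_d^*\in\Rf_F
\]
is a bounded constant function, and $a=V^*XV$.

Each of $X,V_1,\dots,V_l$ lies in $\Af^\kin(\Nb;D(B))$ for some separated multi-ball $B$ with $\overline B\in\KK(\Nb;O)$. For $X$, take small balls about the points where the rays of $F$ cross $S$. For $V_j$, take a small ball containing $C_j$ whose boundary misses $\gamma$, and add a small ball about $\gamma\cap S$ if necessary. As $\Af^\kin(\Nb;D(B))\subset\Af^\bullet(\Nb;\overline B)$, we obtain $a\in\Af^\dyn(\Nb;O)$. In $\CAlg$ we then pass to the closure.

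\emph{Dynamical observables are kinematic.} Let $a\in\Af^\bullet(\Nb;K_0)$, where $K_0$ is a compact subset of a multi-diamond with base $B\subset S\cap O$. The compact set $K=J(K_0)\cap S$ lies in $B$, and $K^\perp\subset K_0^\perp$. Choose $b\in\Af_0(\Nb)$ with $\|a-b\|\le\epsilon$; in $\Alg$ take $b=a$ and $\epsilon=0$. Then
\begin{equation}\label{eq:almost}
\|b-\rce_\Nb[h]b\|\le2\epsilon\qquad\text{if }\supp h\subset K^\perp .
\end{equation}
Let $b$ have values in $\Rf_F$ and be determined by a box $C\times[-T,T]\subset S\times\RR$ that meets every ray of $F$. Choose relatively compact open subsets $Y,W_0,W_1$ of $S$ with
\[
C\subset Y,\qquad K\subset W_0,\qquad \overline{W_0}\subset W_1,\qquad\overline{W_1}\subset B .
\]
Apply Lemma~\ref{lem:shift} with $c=2T+2$ to the pairs $(K,\overline Y\setminus W_0)$ and $(\overline{W_0},C\setminus W_1)$. Write $b_1$ and $b_2$ for the images of $b$ under the two resulting evolutions. Both are within $2\epsilon$ of $b$, by \eqref{eq:almost}. We remove the dependence of $b$ on the exterior of $B$ in three steps.

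First, let $F'$ consist of the rays of $F$ that miss $W_0$. Let $E$ be the contraction that evaluates the factors in $F'$ in the state of the empty word. The element $b_1$ acts on no ray of $F'$, since its rays outside $W_0$ have clock readings below $-T$ on $S$. Thus $Eb_1=b_1$, and $\|b-Eb\|\le4\epsilon$.

Second, given $(x,U)$, put $U_1=U\cap(Y\times(-T-1,T+1))$ and $U_2=U_1\cap(W_0\times\RR)$. The map $m_x$ sends $U_1\setminus U_2$ out of the box, so $b_1(x,U_1)=b_1(x,U_2)$. Also $b(x,U)=b(x,U_1)$ and $b(x,U_2)=b(x,U\cap(W_0\times\RR))$. Hence
\[
\|b(x,U)-b(x,U\cap(W_0\times\RR))\|\le4\epsilon .
\]

Third, let $U\subset W_0\times\RR$, and let $x$ and $\tilde x$ agree over $W_1$. Put $\hat x=\kappa(\lambda)x+(1-\kappa(\lambda))\tilde x$, where the smooth function $\kappa:\RR\to[0,1]$ equals $1$ on $[-T,T]$ and vanishes for $|\lambda|\ge T+1$. Then $b(x,U)=b(\hat x,U)$. The second evolution leaves $U$ unchanged, and it sends $\hat x$ and $\tilde x$ to functions that agree over the box. Indeed, they agree over $W_1$ from the start, and over $C\setminus W_1$ only their values at $\lambda<-T-1$ enter the box. So $b_2(\hat x,U)=b_2(\tilde x,U)$, and
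\[
\|b(x,U)-b(\tilde x,U)\|\le4\epsilon .
\]

Finally, choose $\rho\in C_0^\infty(B)$ with values in $[0,1]$ and equal to $1$ on $W_1$. With $x_*$ as before, set
\[
b'(x,U)=E\,b\bigl(\rho x+(1-\rho)x_*,\;U\cap(W_0\times\RR)\bigr).
\]
Then $b'\in\Af_0^\kin(\Nb;O)$ and $\|a-b'\|\le13\epsilon$. Therefore $a\in\Af^\kin(\Nb;O)$.
\end{proof}

\subsection{Telling the theories apart}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}\textup{(b)}]
Let $\Nb\not\preceq\Mb$ have Cauchy surface $S$. Some finite union of balls in $S$ is not subordinate to $\Sigma$, whereas a single ball is. Adding the balls one at a time, we find open sets $W_1,W_2\subset S$, each with finitely many components, that are subordinate to $\Sigma$ while $W_1\cup W_2$ is not. Put $O_i=D(W_i)$. Consider the following interpolation property of a net.
\begin{quote}
If $P_1,P_2$ are central projections of the global algebra, localised in $O_1,O_2$ respectively, and $P_1P_2=0$, then some central projection $P$ localised both in $O_1$ and in $O_2$ obeys $P_1\le P\le1-P_2$.
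\end{quote}
We show that $\Af$ has this property in $\Nb$ and that $\Bf$ does not.

A central element commutes with the constant functions, so it is scalar-valued by irreducibility. Central projections are thus $\{0,1\}$-valued. One that is localised in $O_i$ is at distance less than $1/2$ from a function determined by a box over $W_i$, and so is itself determined by that box.

In $\Af$, let $P_i$ be determined by $C_i\times[-T,T]$ with $C_i\subset W_i$. Let $C_0\subset W_1\cap W_2$ be a compact neighbourhood of $C_1\cap C_2$ in $S$. Define $P(z)=1$ if $z$ agrees on $C_0\times[-T,T]$ with some $z'$ obeying $P_1(z')=1$, and $P(z)=0$ otherwise. Then $P$ is localised in both regions, and $P_1\le P$.

Suppose that $P(z)=P_2(z)=1$, with $z=(x,U)$ and $z'=(x',U')$ as above. The compact sets $Y_i=C_i\setminus\operatorname{int}C_0$ are disjoint. Take a smooth $\rho:S\to[0,1]$ equal to $1$ on $Y_1$ and $0$ on $Y_2$. The data
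\[
\Bigl(\rho x'+(1-\rho)x,\;\bigl(U'\setminus(Y_2\times\RR)\bigr)\cup\bigl(U\setminus(Y_1\times\RR)\bigr)\Bigr)
\]
agree with $z'$ on $C_1\times[-T,T]$ and with $z$ on $C_2\times[-T,T]$. This contradicts $P_1P_2=0$. Hence $P\le1-P_2$.

In $\Bf$, choose a relatively compact open subset of $W_1\cup W_2$ that has no orientation-preserving embedding in $\Sigma$. Write its closure as $K_1\cup K_2$, with $K_i\subset W_i$ compact. Let $P_i$ be the indicator function of the condition $K_i\times\{0\}\subset U$. Then $P_1P_2=0$ on admissible configurations. For a fixed $x$, the data
\[
z_1=(x,W_1\times\RR),\qquad z_2=(x,W_2\times\RR),\qquad z_{12}=(x,(W_1\cap W_2)\times\RR)
\]
are admissible. Now $z_{12}$ agrees with $z_1$ over $W_2$, and with $z_2$ over $W_1$. So any $P$ localised in both regions has $P(z_1)=P(z_{12})=P(z_2)$. But $P_1\le P\le1-P_2$ would give $P(z_1)=1$ and $P(z_2)=0$.
\end{proof}

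\section{From one spacetime to many}

\subsection{The extension theorem}

We turn to part (a). From now on $\Af$ and $\Bf$ are arbitrary dynamically local theories, and $\theta$ is a dynamical morphism in the connected spacetime $\Mb$.

We first need a way to splice metrics. Given a function $t$, a Lorentzian metric $k$ with $dt$ timelike amounts to three pieces of data: a Riemannian metric on $\ker dt$, the normal vector $v$ with $dt(v)=1$, and the positive number $k(v,v)$. These data form a convex set. A \emph{$t$-mixture} of two such metrics is obtained by taking a convex combination of their data, with a smooth weight function. It again has $dt$ timelike.

\begin{lem}\label{lem:mix}
Let $t$ be a Cauchy temporal function for a deformation $k_1$, and let $k$ be a Lorentzian metric equal to $g$ outside a compact set.
\begin{enumerate}
\item[(i)] If $dt$ is everywhere $k$-timelike, then $k$ is a deformation with Cauchy temporal function $t$.
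\item[(ii)] Suppose $dt$ is $k$-timelike on $\{t\ge0\}$, and that on $\{t\le0\}$ the metric $k$ equals a deformation $k_0$ for which $S=\{t=0\}$ is a Cauchy surface. Then $k$ is a deformation with Cauchy surface $S$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Suppose $t$ stays bounded along an inextendible end of a $k$-causal curve. That end has finite Riemannian length inside each compact set, and has no endpoint, so it eventually leaves each compact set for good. It is then eventually $k_1$-causal. This is impossible, since $t$ is Cauchy for $k_1$.

(ii) The metrics $k_0$ and $k_1$ have the same future side of $S$. To see this, let $K=\supp(k_1-k_0)$, and take a point outside $J^-(K)$ in the $k_0$-future of $S$. A future-inextendible $k_0$-timelike curve from that point is also $k_1$-timelike and misses $S$, so the point lies in the $k_1$-future of $S$. As $\Mb\setminus S$ has two components, the claim follows, and $k$ is consistently time-oriented.

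An inextendible $k$-causal curve can cross $S$ only in the direction of increasing $t$, hence at most once. It cannot remain in $\{t<0\}$, where it is $k_0$-causal. It cannot remain in $\{t>0\}$, by the argument of (i) applied to its past end.
\end{proof}

For each deformation $k$, put $\theta_k=\tau^-_{kg}\,\theta\,(\tau^-_{kg})^{-1}$, using the identifications of the appropriate theory on each side. Because $\theta$ is dynamical, $\tau^+$ gives the same map. By \eqref{eq:tau},
\begin{equation}\label{eq:intertwine}
\theta_{k'}\,\tau^\pm_{k'k}=\tau^\pm_{k'k}\,\theta_k
\end{equation}
for all $k,k'$, so each $\theta_k$ is dynamical in $\Mb_k$. By \eqref{eq:local}, any morphism $\psi:\Lb\to\Mb_k$ now determines a morphism $\theta^{k,\psi}:\Af(\Lb)\to\Bf(\Lb)$ through
\[
\Bf(\psi)\circ\theta^{k,\psi}=\theta_k\circ\Af(\psi).
\]
For $\phi:\Lb'\to\Lb$ it obeys
\begin{equation}\label{eq:nat}
\Bf(\phi)\circ\theta^{k,\psi\phi}=\theta^{k,\psi}\circ\Af(\phi).
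\end{equation}

\begin{lem}\label{lem:moves}
\textup{(i)} If $\psi(\Lb)$ misses $J^+(\supp(k'-k))$, or misses $J^-(\supp(k'-k))$, then $\theta^{k',\psi}=\theta^{k,\psi}$.

\textup{(ii)} If $\chi$ is a compactly supported diffeomorphism, then $\theta^{\chi_*k,\chi\psi}=\theta^{k,\psi}$.
\end{lem}
\begin{proof}
In (i), $\psi$ factors through the region that defines $\tau^-_{k'k}$ or $\tau^+_{k'k}$, and we apply \eqref{eq:intertwine}. In (ii), the isomorphism $\chi:\Mb_k\to\Mb_{\chi_*k}$ is the identity outside the causal future of its support. It therefore induces $\tau^-$ in both theories, and \eqref{eq:intertwine} applies again.
\end{proof}

The following result is the heart of the proof.

\begin{prop}\label{prop:key}
The morphism $\theta^{k,\psi}$ depends only on $\Lb$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:add}, it suffices to prove this on $\Af^\kin(\Lb;D)$, where $D=D(B)$ and $B$ is a separated multi-ball in a Cauchy surface $S_\Lb=\{t_\Lb=0\}$.

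A \emph{placement on $S$} will mean a pair $(k,\psi)$ with two properties. First, $k$ is a deformation for which $S$ is a Cauchy surface. Second, $\psi$ embeds an open neighbourhood $V\subset\Lb$ of $\overline B$ in $\Mb_k$, isometrically and preserving both orientations, with $\psi(V\cap S_\Lb)\subset S$.

Put $D_\delta=D\cap\{|t_\Lb|<\delta\}$ and $V_\delta=J(\overline B)\cap\{|t_\Lb|\le\delta\}$. By (G3), $V_\delta\subset V$ for small $\delta$, and the compact sets $J^+(\psi V_\delta)\cap J^-(\psi V_\delta)$ decrease to the acausal set $\psi(\overline B)$. They thus lie in $\psi(V)$ for small $\delta$. A causal curve with ends in $\psi(D_\delta)$ is then the image of a causal curve in $\Lb$, and so stays in $\psi(D_\delta)$. Hence $\psi$ restricts to a morphism $\Lb|_{D_\delta}\to\Mb_k$. As $D_\delta$ contains the Cauchy surface $B$ of $D$, the time-slice axiom turns the associated map into a morphism
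\[
\Theta(k,\psi):\Af(\Lb|_D)\to\Bf(\Lb|_D),
\]
which by \eqref{eq:nat} is independent of small $\delta$.

By (G1), every morphism $\psi:\Lb\to\Mb_k$ restricts to a placement, and then $\Theta(k,\psi)$ is the restriction of $\theta^{k,\psi}$. So we must show that all placements give the same $\Theta$.

\emph{Step 1: placements on the same surface.} Let $(k_0,\psi_0)$ and $(k_1,\psi_1)$ be placements on $S$. As in the proof of Lemma~\ref{lem:mix}, the two metrics have the same future side of $S$, and so induce the same orientation on it. Use (G2) for $k_1$ to write $\Mb=\RR\times S$.

The surface $S$ is connected and has dimension at least two. By the disc theorem (\cite{Pal}, \cite[Ch.~8]{Hir}), any two orientation-preserving embeddings of a finite disjoint union of closed balls in $S$ are related by a compactly supported isotopy. Thus there is such an isotopy $\phi_s$, with $\phi_0=\id$, for which $\phi_1\psi_0=\psi_1$ near $\overline B$ in $S_\Lb$. Take $\rho\in C_0^\infty(\RR)$ with values in $[0,1]$ and $\rho(0)=1$. Applying Lemma~\ref{lem:moves}(ii) to $(t,y)\mapsto(t,\phi_{\rho(t)}(y))$, we may assume that $\psi_0=\psi_1$ near $\overline B$ in $S_\Lb$.

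Near $\psi_1(\overline B)$, the map $\kappa=\psi_1\psi_0^{-1}$ now fixes $S$ pointwise and preserves its sides. In coordinates about each ball, the maps $(1-s)\id+s\kappa$, $0\le s\le1$, fix $S$ and have invertible derivative along it. They therefore form an isotopy of embeddings of a neighbourhood of the ball. Its velocity field vanishes on $S$. Cutting this field off, we obtain a compactly supported diffeomorphism that fixes $S$ and equals $\kappa$ near $\psi_1(\overline B)$. By Lemma~\ref{lem:moves}(ii) again, we may assume that $\psi_0=\psi_1=\psi$ near $\overline B$ in $\Lb$. Then $k_0=k_1$ on an open neighbourhood $V'$ of $\psi(\overline B)$.

Choose $\epsilon>0$ so small that $dt$ is $k_0$-timelike on $\{|t|\le\epsilon\}$, and that
\[
J^+_{k_1}(\psi(\overline B))\cap\{t\le\epsilon\}\subset V'.
\]
Let $k$ equal $k_0$ for $t\le\epsilon/2$, equal $k_1$ for $t\ge\epsilon$, and be a $t$-mixture of them in between. It is a deformation by Lemma~\ref{lem:mix}(ii). The support of $k-k_0$ lies in $\{t\ge\epsilon/2\}$, so its causal future misses $\psi(\overline B)$. The support of $k-k_1$ lies in $\{t\le\epsilon\}\setminus V'$, so its causal past misses $\psi(\overline B)$. Both causal sets are closed, and so they miss $\psi(D_\delta)$ for small $\delta$. Lemma~\ref{lem:moves}(i) gives
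\[
\Theta(k_0,\psi)=\Theta(k,\psi)=\Theta(k_1,\psi).
\]
We write $\Theta_S$ for the common value of all placements on $S$.

\emph{Step 2: surfaces that overlap.} Let $S$ and $S'$ be Cauchy surfaces of $\Mb_k$ sharing a nonempty open piece $\Delta$, with functions $t$ and $t'$ as in (G2). Embed a neighbourhood of $\overline B$ in $S_\Lb$ into $\Delta$, preserving orientation. Extend this to an embedding $\psi$ of a neighbourhood of $\overline B$ in $\Lb$ with $t\circ\psi=t_\Lb$.

Along $\Delta$, $dt'$ is a positive multiple of $dt$. By compactness there is a neighbourhood of $\psi(\overline B)$ on which $dt'$ is timelike for every $t$-mixture of $k$ and $\psi_*g_\Lb$. Let $k'$ be such a mixture that equals $\psi_*g_\Lb$ near $\psi(\overline B)$, and equals $k$ outside a compact subset of that neighbourhood. By Lemma~\ref{lem:mix}(i), both $t$ and $t'$ are Cauchy temporal for $k'$. So $(k',\psi)$ is a placement both on $S$ and on $S'$, and $\Theta_S=\Theta_{S'}$. Taking $S'=S$ also shows that every Cauchy surface carries a placement.

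\emph{Step 3: all surfaces.} Let $S$ and $S'$ be Cauchy surfaces of $\Mb_k$ containing causally disjoint points. Small closed discs about these points are causally disjoint, and by (G1) they lie in a common Cauchy surface. Step~2, used twice, gives $\Theta_S=\Theta_{S'}$.

Now any two points of $\Mb_k$ are joined by a finite chain of points in which neighbours are causally disjoint. Indeed, every point lies in some open set $\{q\}^\perp$, so the classes of points joined by such chains are open, and $\Mb_k$ is connected. Choosing a Cauchy surface through each point of a chain, we see that all Cauchy surfaces of $\Mb_k$ give the same $\Theta_S$. Finally, $\Mb_k$ and $\Mb$ share a Cauchy surface, lying to the future of $\supp(k-g)$. Hence the value does not depend on $k$ either.
\end{proof}

\begin{lem}\label{lem:host}
If $\Nb\preceq\Mb$ and $O$ is a relatively compact region of $\Nb$, there is a morphism $\Nb|_O\to\Mb_k$ for some deformation $k$.
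\end{lem}
\begin{proof}
Write $\Nb=\RR\times S_\Nb$ and $\Mb=\RR\times S$ as in (G2), calling both time coordinates $t$. Choose $T$ with $t<T$ on $\overline O$. The compact set $Y=J^+(\overline O)\cap\{t\le T\}$ lies in $\RR\times W$ for some relatively compact open $W\subset S_\Nb$. Choose an orientation-preserving embedding $e:W\to S$ and put $\psi=\id\times e$.

Let $k$ be a $t$-mixture that equals $\psi_*g_\Nb$ near $\psi(Y)$, and equals $g$ outside a compact subset of $\RR\times e(W)$. It is a deformation by Lemma~\ref{lem:mix}(i). A future-directed $k$-causal curve from $\psi(O)$ cannot leave $\psi(Y)$ while $t\le T$, because near $\psi(Y)$ it is the image of a causal curve in $\Nb$. If it ends in $\psi(O)$, it therefore stays in $\psi(O)$. So $\psi|_O$ is the required morphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
For any $\Lb$ admitting a morphism to some $\Mb_k$, let $\zeta_\Lb$ be the map given by Proposition~\ref{prop:key}. By \eqref{eq:nat}, these maps are natural for all morphisms between such spacetimes. Clearly $\zeta_\Mb=\theta$.

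Let $\Nb\preceq\Mb$. Its relatively compact regions form a directed family, since every compact set lies in a region $I^+(F)\cap I^-(F')$ with $F,F'$ finite. By Lemma~\ref{lem:add}, the union of their algebras is $\Af(\Nb)$, or is dense in it in the $C^*$-case. By Lemma~\ref{lem:host}, each such region $O$ has a map $\zeta_{\Nb|_O}$, and these maps are compatible. They combine to a morphism $\zeta_\Nb:\Af(\Nb)\to\Bf(\Nb)$, which agrees with the previous definition when both apply. Naturality holds because it holds on relatively compact regions.

For uniqueness, let $\zeta'$ be another natural transformation with $\zeta'_\Mb=\theta$. It intertwines the past identifications, so $\zeta'_{\Mb_k}=\theta_k$. Since $\Bf(\psi)$ is injective, $\zeta'_\Lb=\theta^{k,\psi}$ for every $\psi:\Lb\to\Mb_k$. Lemmas~\ref{lem:add} and~\ref{lem:host} then give $\zeta'=\zeta$.

If $\theta$ is invertible, its inverse is also dynamical. By uniqueness, the two extensions are mutually inverse.
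\end{proof}

Taking $\Bf=\Af$ gives a converse to the results of \cite{Gauge} mentioned in the introduction.

\begin{cor}
Let $\Af$ be dynamically local and $\Mb$ connected. The automorphism group of $\Af$ on $\Loc_\Mb$ is isomorphic to the centraliser of the relative Cauchy evolution in $\operatorname{Aut}\Af(\Mb)$. In particular, an automorphism that commutes with the relative Cauchy evolution commutes with every isometry of $\Mb$ that preserves both orientations.
\end{cor}

Connectedness cannot be dropped here. For the massive scalar field on two copies of Minkowski space, reversing the sign of the field on one copy commutes with the relative Cauchy evolution, but not with the exchange of the copies.

\subsection{SPASs without subtheories}

Suppose that $\theta$ is a dynamical isomorphism in an arbitrary spacetime. By \eqref{eq:local} it restricts to an isomorphism in each connected component, and this restriction is dynamical. So the two theories are always naturally isomorphic on $\Loc_{\Mb_0}$, where $\Mb_0$ is Minkowski space.

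This recovers the theorem of Fewster and Verch in our setting. If $\theta$ is a component of a natural transformation defined on all of $\Loc$, uniqueness shows that this transformation is invertible on every multi-diamond. By Lemma~\ref{lem:add}, all its components are then surjective.

Without a subtheory embedding, the two theories can differ only in the relations that hold among their local observables. To exclude this, we use a version of Fredenhagen's universal algebra \cite{Fre}; see \cite{BenSch,BGS} for related descent conditions.

\begin{definition}
A theory $\Af$ has \emph{no global relations} if the following holds for each $\Nb$. Let unital $*$-homomorphisms from $\Af^\kin(\Nb;O)$ to a fixed unital ($C$)$^*$-algebra be given for all regions $O$ with $\Nb|_O\preceq\Mb_0$, compatibly with inclusions. Then they extend to a $*$-homomorphism on $\Af(\Nb)$.
\end{definition}

\begin{thm}\label{thm:strong}
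Let $\Af$ and $\Bf$ be dynamically local theories that coincide in some spacetime, and suppose $\Af$ has no global relations. If $\Bf$ has no global relations, or if every $\Af(\Nb)$ is simple, then $\Af$ and $\Bf$ are equivalent on all of $\Loc$.
\end{thm}
\begin{proof}
The natural isomorphism on $\Loc_{\Mb_0}$ gives compatible maps $\Af^\kin(\Nb;O)\to\Bf(\Nb)$, which extend to a homomorphism $\zeta_\Nb$. By Lemma~\ref{lem:add}, this extension is unique, natural in $\Nb$ and surjective. It is injective if $\Af(\Nb)$ is simple. If instead $\Bf$ has no global relations, the same construction supplies its inverse.
\end{proof}

\section{Example: Klein--Gordon theory}

Let $\Af$ be the $\Alg$-valued theory of the minimally coupled scalar field of mass $m>0$. The algebra $\Af(\Nb)$ has generators $\Phi(f)$, $f\in C_0^\infty(\Nb)$, subject to linearity, hermiticity, the field equation and the commutation relations. These algebras are simple \cite[Sect.~2]{Few}, and the theory is dynamically local \cite{FV2}.

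It also has no global relations. Let $\pi_O$ be a compatible family of homomorphisms. The element $\pi_O(\Phi(f))$ does not depend on the choice of $O\supset\supp f$, as we see by passing to those components of $O\cap O'$ that meet $\supp f$. Using partitions of unity, we obtain a unique linear map $\Psi$ on $C_0^\infty(\Nb)$ that agrees with every $\pi_O\circ\Phi$. It is hermitian and obeys the field equation, since these conditions are local.

Modulo the range of $\Box+m^2$, any two test functions can be replaced by functions supported arbitrarily close to a fixed compact part of one Cauchy surface. These can be split into pieces so small that any two lie in a common multi-diamond. The commutation relations hold for each pair of pieces, and hence hold in general. Thus $\Phi(f)\mapsto\Psi(f)$ is the required extension. Theorem~\ref{thm:strong} now gives the following.

\begin{cor}
Let $n\ge3$. A dynamically local theory that coincides with the massive Klein--Gordon theory in a single spacetime is equivalent to it in all spacetimes.
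\end{cor}

\section{Summary and outlook}

The relative Cauchy evolution is often described as a substitute for the classical action. Theorem~\ref{thm:main} makes this precise. The algebra of a dynamically local theory in one connected spacetime, together with its relative Cauchy evolution, determines the theory on all subordinate spacetimes, including its subtheory embeddings and gauge transformations. In general it determines the theory on no other spacetime. Dynamical locality therefore falls short of strong SPASs, and the absence of global relations is a condition on individual theories that closes the gap.

Two questions remain. We have not treated $n=2$, where disjoint intervals cannot be freely permuted by isotopies and Step~1 of Proposition~\ref{prop:key} fails. Also, the theories used for part (b) are artificial, being nonseparable and having large centres. It would be interesting to know whether physical conditions on a theory, such as bounds on its phase space, allow Minkowski space to determine more.

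\end{document}
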